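\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\GG{\mathbb G}
\newcommand\ft{\mathfrak t}
\newcommand\fm{\mathfrak m}
\newcommand\fM{\mathfrak M}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\VW{\mathsf{VW}}
\newcommand\vw{\mathsf{vw}}
\newcommand\sv{\mathsf v}
\newcommand\te{\widetilde e}
\newcommand\vir{\mathrm{vir}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ch{\operatorname{ch}}
\newcommand\rk{\operatorname{rank}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Aut{\operatorname{Aut}}
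\newcommand\Pic{\operatorname{Pic}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Hilb{\operatorname{Hilb}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}

\title[Virtual versus Behrend localisation]{Vafa-Witten invariants for projective surfaces: virtual versus Behrend localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tanaka and Thomas defined Vafa-Witten invariants of a polarised surface $S$ in two ways, by virtual localisation and by weighted Euler characteristics. The two are known to agree when $\deg K_S<0$ and on K3 surfaces.

We find all surfaces on which they agree. For any polarisation, they agree in every charge if and only if $\kappa(S)=-\infty$, or $\chi(\cO_S)=0$, or $S$ is elliptic over a curve of genus at least $2$, or $S$ is a K3 surface. In particular the expected equality for $K_S\le0$ fails for Enriques surfaces and only for them.

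The proof rests on a formula for the difference of the two invariants which holds on every surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(S,\cO_S(1))$ be a smooth connected polarised complex projective surface. Vafa-Witten theory counts Gieseker semistable Higgs pairs
$$
(E,\phi),\qquad \phi\in\Hom(E,E\otimes K_S),\qquad \tr\phi=0,
$$
of a fixed \emph{charge} $\alpha=(r,L,\ch_2)$, where $r=\rk E>0$ and $L=\det E$. By the spectral construction these are compactly supported $2$-dimensional sheaves $\cE$ on the total space $\pi\colon X\to S$ of $K_S$, with $E=\pi_*\cE$. Their moduli space $\cN^\perp_\alpha$ is usually noncompact. The torus $T=\C^*$ acts on it by scaling $\phi$, with compact fixed locus.

\subsection{The two invariants}
Tanaka and Thomas \cite{TT1,TT2} attach two rational numbers to $\alpha$. If there are no strictly semistable pairs, these are
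\begin{equation}\label{stable}
\VW_\alpha=\int_{[(\cN^\perp_\alpha)^T]^{\vir}}\frac1{e(N^{\vir})}
\qquad\text{and}\qquad
\vw_\alpha=e\big(\cN^\perp_\alpha,\nu_{\cN^\perp_\alpha}\big),
\end{equation}
where $\nu$ denotes the Behrend function. In general $\VW_\alpha$ is extracted from virtual counts of Joyce-Song pairs, and $\vw_\alpha$ is a generalised Donaldson-Thomas invariant; see Section \ref{JSsec}. The first is deformation invariant, while the second can be computed by cutting and pasting. So it is useful to know when they coincide.

By \cite[Theorem 1.9]{TT2} they do when $\deg K_S<0$, and also when $S$ is a K3 surface, a case due to Maulik and Thomas \cite{MT}. Equality is expected in \cite{TT2} whenever $K_S\le0$. Our main result gives the exact range of validity of that theorem.

\begin{thm}\label{main}
Let $(S,\cO_S(1))$ be any polarised surface. Then $\VW_\alpha=\vw_\alpha$ for all charges $\alpha$ if and only if one of the following holds.
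\begin{enumerate}
\item[(a)] $S$ has Kodaira dimension $\kappa(S)=-\infty$.
\item[(b)] $\chi(\cO_S)=0$.
\item[(c)] $S$ has an elliptic fibration over a curve of genus $\ge2$.
\item[(d)] $S$ is a K3 surface.
\end{enumerate}
\end{thm}

The polarisation need not be generic, strictly semistable pairs are allowed, and in (a)--(c) the surface need not be minimal. Cases (b) and (c) contain many surfaces with $\deg K_S>0$. In the other direction, a surface with $\deg K_S\le0$ either has $\kappa=-\infty$ or is abelian, bielliptic, K3 or Enriques. This gives the following.

\begin{cor}
If $\deg K_S\le0$, then $\VW_\alpha=\vw_\alpha$ for all $\alpha$ if and only if $S$ is not an Enriques surface.
\end{cor}

\subsection{The difference}
The characteristic polynomial of $\phi$ is a point of the Hitchin base $B_r=\bigoplus_{i=2}^rH^0(K_S^i)$. Taking the generalised Donaldson-Thomas invariant of each Hitchin fibre defines a $T$-invariant constructible function $\sv_\alpha\colon B_r\to\Q$. In Section \ref{virsec} we define a twisted Euler characteristic $\te$ of such functions. It gives a fixed point the weight $1$, and an orbit with stabiliser $\mu_d$ the weight $-1/d$.

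\begin{thm}\label{diff}
For every polarised surface and every charge,
$$
\VW_\alpha=\te(B_r,\sv_\alpha)\qquad\text{and}\qquad\vw_\alpha=\sv_\alpha(0).
$$
\end{thm}

So the Behrend function always determines $\VW_\alpha$, and the two invariants agree if $\sv_\alpha$ vanishes away from the origin. We prove this vanishing in cases (a)--(d) in Sections \ref{K3sec} and \ref{irrsec}. For each remaining polarised surface, Section \ref{negsec} exhibits a charge with $\VW_\alpha\ne\vw_\alpha$. On Enriques surfaces we compute the difference in every charge.

\begin{thm}\label{enr}
Let $\rho\colon S'\to S$ be the K3 cover of an Enriques surface, polarised by $\rho^*\cO_S(1)$. Then
$$
\VW_\alpha(S)-\vw_\alpha(S)=\frac12\sum_{\beta\,:\,\rho_*\beta=\alpha}\VW_\beta(S').
$$
\end{thm}

\subsection{Earlier work}
The definition of $\VW_\alpha$ depends on \cite[Conjecture 1.2]{TT2}. This was proved by Laarakker \cite{La} in prime rank when $p_g>0$, and by Liu \cite{Liu} in general. The proof of Theorem \ref{diff} gives new proofs of that conjecture and of case (d).

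Jiang and Thomas \cite{JT} observed that virtual and Behrend localisation can differ, and \cite{TT1} shows that $\VW\ne\vw$ on certain surfaces with a smooth connected canonical curve. Nesterov \cite{Ne} notes that the arguments of \cite{MT} adapt to abelian surfaces. Oberdieck computed $\VW_\alpha$ for Enriques surfaces \cite{Ob1}. He also remarked that the two kinds of stable pair \emph{curve} counts differ on the local Enriques surface \cite{Ob2}.

Proposition \ref{behrend} below combines Behrend's Lagrangian cone \cite{Be} with Ohmoto's equivariant Chern classes \cite{Oh}; the link between those classes and characteristic cycles is in \cite{AMSS}. Using Jacobian actions to kill Euler characteristics is an idea of Beauville \cite{Bea}. The framings and cyclic covers of Section \ref{irrsec} are modelled on Toda's Jacobian localisation for $1$-dimensional sheaves \cite{To}. Lemma \ref{pull} is a Higgs analogue of Bauer's description of bundles on elliptic surfaces \cite{Ba}.

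\medskip\noindent\textbf{Notation.}
We write $p_g=h^0(K_S)$ and $q=h^1(\cO_S)$. The weight $1$ representation of $T$ is $\ft$, and $t=c_1(\ft)$. The tautological section of $\pi^*K_S$ is $\eta$. Charges add in exact sequences (determinants multiply), and $p_\alpha(n)=\chi(\alpha(n))/r$ is the reduced Hilbert polynomial. Standard facts about surfaces can be found in \cite{BHPV}.

\section{Joyce-Song theory over the Hitchin base}\label{JSsec}

\subsection{Joyce-Song pairs}
Fix $\alpha$ and $n\gg0$. A \emph{subobject} of a semistable sheaf will mean a subsheaf which is zero or has the same reduced Hilbert polynomial. Let $\cP^\perp_\alpha$ be the moduli space of pairs $(\cE,s)$, where $\cE$ is semistable of charge $\alpha$ with $\tr\phi=0$, and $s\in H^0(\cE(n))$ lies in no proper subobject. It is quasi-projective, with a linearised $T$-action and compact fixed locus. It has an equivariant symmetric perfect obstruction theory with obstruction sheaf $\Omega\otimes\ft$; see \cite[Section 6]{TT2} and \cite{Liu}. Virtual localisation \cite{GP} gives a number $P^\perp_\alpha(n)$.

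With $\chi(\ ,\ )$ the Euler pairing on $X$, put
$$
c_n(\alpha_1,\dots,\alpha_\ell)=\frac1{\ell!}\prod_{i=1}^\ell(-1)^{d_i-1}d_i,\qquad
d_i=\chi(\alpha_i(n))-\chi(\alpha_1+\dots+\alpha_{i-1},\alpha_i).
$$
The invariants $\VW_\alpha$ are the unique solution of
\begin{equation}\label{VWdef}
P^\perp_\alpha(n)=
\begin{cases}
\sum c_n(\alpha_1,\dots,\alpha_\ell)\prod_i\VW_{\alpha_i}&\text{if }p_g=q=0,\\
c_n(\alpha)\,\VW_\alpha&\text{otherwise.}
\end{cases}
\end{equation}
The sum is over decompositions $\alpha=\alpha_1+\dots+\alpha_\ell$ into charges of semistable sheaves with $p_{\alpha_i}=p_\alpha$. For a generic polarisation the Euler pairings vanish and this is the formula of \cite[Conjecture 1.2]{TT2}.

\subsection{The Hitchin map}
Let $B_r^+=\bigoplus_{i=1}^rH^0(K_S^i)$ be the space of polynomials $b=\eta^r+b_1\eta^{r-1}+\dots+b_r$. The torus acts on $b_i$ with weight $i$, and $B_r=\{b_1=0\}$. Translating $\eta$ gives an equivariant isomorphism $B_r^+\cong H^0(K_S)\times B_r$. The multiplication maps $B_r^+\times B_{r'}^+\to B^+_{r+r'}$ are finite.

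Write $h(\cE)$ for the characteristic polynomial of $\phi$. If $h(\cE)=b$ then $\cE$ is a sheaf on the spectral surface $\Sigma_b=\{b=0\}\subset X$. The map
$$
h\colon\cP^\perp_\alpha\longrightarrow B_r
$$
is proper. Indeed, as in \cite[Section 6]{Si}, it is obtained from the support map of the projective moduli space of pairs on $\mathbb P(K_S\oplus\cO_S)$ by base change and by fixing the determinant.

\subsection{Local invariants}
Let $\fM$ be the stack of compactly supported sheaves on $X$. As explained in \cite[Section 2.2]{TT2}, the theory of \cite{JS} applies to $\fM$ thanks to \cite{BBBJ}. Let $\epsilon$ be Joyce's Hall algebra logarithm of the stack of semistable sheaves with reduced Hilbert polynomial $p_\alpha$. Restrict it to the sheaves of charge $\alpha$ with $h=b$, and apply the Joyce-Song integration map, weighted by $\nu_\fM$. This gives a generalised Donaldson-Thomas invariant
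$$
J_\alpha(b)\in\Q,\qquad b\in B_r^+.
$$
The function $J_\alpha$ is constructible. It is invariant under $T$ and under translation by $H^0(K_S)$. It is also unchanged when $L$ is twisted by an element of $\Pic^0(S)$, since we may tensor $\cE$ by an $r$th root of that element.

Near sheaves of positive rank, $\fM$ is \'etale locally the product of $H^0(K_S)\times\Pic^0(S)$ and the substack where the trace and determinant are fixed. So the two Behrend functions differ by $(-1)^{p_g+q}$, and we set
$$
\sv_\alpha=(-1)^{p_g+q}J_\alpha|_{B_r},\qquad \vw_\alpha=(-1)^{p_g+q}\,e(B_r^+,J_\alpha).
$$
This is the invariant of \cite[Section 4]{TT2}, with its sign normalised as in \cite[Proposition 4.4]{TT2}, so that \eqref{stable} holds. Nontrivial $T$-orbits have Euler characteristic zero, so
\begin{equation}\label{origin}
\vw_\alpha=\sv_\alpha(0).
\end{equation}
If all semistable sheaves over $b\in B_r$ are stable, then $\sv_\alpha(b)$ is the Euler characteristic of $h^{-1}(b)\subset\cN^\perp_\alpha$ weighted by $\nu_{\cN^\perp_\alpha}$.

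\begin{prop}\label{localJS}
Let $b\in B_r$. If $q>0$ then $(h_*\nu_{\cP^\perp_\alpha})(b)=c_n(\alpha)\,\sv_\alpha(b)$. If $q=0$ then, summing over decompositions as in \eqref{VWdef},
$$
(h_*\nu_{\cP^\perp_\alpha})(b)=(-1)^{p_g}\sum c_n(\alpha_1,\dots,\alpha_\ell)\sum_{b^{(1)}\cdots b^{(\ell)}=b}\ \prod_iJ_{\alpha_i}(b^{(i)}).
$$
\end{prop}

\begin{proof}
This is \cite[Theorem 5.27]{JS} with the determinant and characteristic polynomial recorded; compare \cite[Proposition 4.4]{TT2}. In \cite[Equation 13.26]{JS} the stack function of stable pairs is written as a combination of iterated Lie brackets of the object $\cO_X(-n)[1]$ with $\ell$ components of $\epsilon$. The theorem follows because integration is a Lie algebra homomorphism on virtually indecomposable stack functions.

Determinants and characteristic polynomials multiply in exact sequences. So the part of such a bracket lying over $(L,b)$ is fibred over the tuples $(L_i,b^{(i)})$ with product $(L,b)$. Each fibre is the bracket of the restrictions of $\epsilon$ to the $(L_i,b^{(i)})$. These restrictions are still virtually indecomposable, so the fibre contributes $c_n(\alpha_1,\dots,\alpha_\ell)\prod J_{\alpha_i}(b^{(i)})$.

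The polynomial $b$ has finitely many factorisations. The tuples $(L_i)$ form finitely many torsors under $\Pic^0(S)^{\ell-1}$, and the contribution is constant on each. If $q=0$ these torsors are points. If $q>0$ they have Euler characteristic zero unless $\ell=1$. Finally, passing to the Behrend function of $\cP^\perp_\alpha$ introduces the sign $(-1)^{p_g+q}$.
\end{proof}

\section{Virtual localisation and the Behrend function}\label{virsec}

Let $M$ be a quasi-projective scheme with a linearised $T$-action and compact fixed locus. Localisation defines a map $\int_M$ from the equivariant homology of $M$ to $\Q[t^{\pm1}]$, compatible with proper pushforward.

Ohmoto \cite{Oh} applies MacPherson's transformation to the Borel construction. This attaches to an invariant constructible function $\varphi$ equivariant homology classes $c^T_k(\varphi)$ of complex dimension $k$. They are linear in $\varphi$ and commute with proper pushforward. If $Z\subset M$ is a closed invariant subvariety of dimension $d$, with Nash blow-up $\mu\colon\widetilde Z\to Z$ and Nash tangent bundle $\widetilde T$, then its Euler obstruction satisfies
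\begin{equation}\label{mather}
c_k^T(\mathrm{Eu}_Z)=\mu_*\big(c^T_{d-k}(\widetilde T)\cap[\widetilde Z]\big).
\end{equation}

\begin{defn}
The twisted Euler characteristic of $\varphi$ is
$$
\te(M,\varphi)=\int_M\sum_k(-t)^kc_k^T(\varphi)\ \in\ \Q.
$$
\end{defn}

It is preserved by proper equivariant pushforward. For smooth $M$, \eqref{mather} gives
\begin{equation}\label{smooth}
\te(M,1)=\int_Me(T_M\otimes\ft^{-1}).
\end{equation}
So a representation with positive weights $w_i$ has $\te=\prod(1-1/w_i)$, which is zero if some $w_i=1$. An orbit with stabiliser $\mu_d$ in such a representation has $\te=(1-1/d)-1=-1/d$, as one sees by normalising its closure.

For functions on two such representations we have $\te(\varphi_1\boxtimes\varphi_2)=\te(\varphi_1)\,\te(\varphi_2)$. Indeed, invariant constructible functions are spanned by the pushforwards of $1$ from equivariant resolutions of closed invariant subvarieties, and for these the claim follows from \eqref{smooth}.

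\begin{prop}\label{behrend}
Suppose $M$ has an equivariant symmetric perfect obstruction theory with obstruction sheaf $\Omega_M\otimes\ft$. Then
$$
\int_{[M^T]^{\vir}}\frac1{e(N^{\vir})}=\te(M,\nu_M).
$$
\end{prop}

\begin{proof}
Embed $M$ equivariantly as a closed subscheme of a smooth variety $A$. The surjection from $\Omega_A|_M\otimes\ft$ to the obstruction sheaf determines an obstruction cone $C\subset\Omega_A|_M\otimes\ft$, and $[M]^{\vir}=0^![C]$ \cite[Section 2.1]{Be}. This holds equivariantly. To see it, let $E_1$ be the bundle containing the cone in an equivariant global resolution. Choose an equivariant bundle surjecting onto the fibre product of $E_1$ and $\Omega_A|_M\otimes\ft$ over the obstruction sheaf. The two cones have the same preimage in it.

By \cite[Section 4]{Be}, $[C]$ is the characteristic cycle of $\nu_M$. That is,
$$
[C]=\sum m_i\,[T^*_{Z_i}A]\qquad\text{and}\qquad\nu_M=\sum(-1)^{\dim Z_i}m_i\,\mathrm{Eu}_{Z_i}
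$$
for some subvarieties $Z_i\subset M$, which are invariant because $C$ is. The conormal variety $T^*_ZA$ is the proper birational image of the kernel of $\mu^*\Omega_A\to\widetilde T^*$. Therefore, by \eqref{mather},
$$
0^![T_Z^*A]=\mu_*\big(e(\widetilde T^*\otimes\ft)\cap[\widetilde Z]\big)=(-1)^{\dim Z}\sum_k(-t)^kc_k^T(\mathrm{Eu}_Z).
$$
Hence $[M]^{\vir}=\sum_k(-t)^kc_k^T(\nu_M)$. Now integrate, using \cite{GP} on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
In view of \eqref{origin}, we must show that the numbers $\te(B_r,\sv_\alpha)$ solve \eqref{VWdef}. Since $h$ is proper, Proposition \ref{behrend} gives
$$
P^\perp_\alpha(n)=\te\big(B_r,h_*\nu_{\cP^\perp_\alpha}\big).
$$
If $q>0$ we are done by Proposition \ref{localJS}.

Suppose $q=0$. The inner sum in Proposition \ref{localJS} is the pushforward of $J_{\alpha_1}\boxtimes\dots\boxtimes J_{\alpha_\ell}$ under the finite multiplication map to $B_r$ from
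$$
\Big\{(b^{(i)})\in\prod B^+_{r_i}\ :\ \sum b^{(i)}_1=0\Big\}\ \cong\ H^0(K_S)^{\ell-1}\times\prod B_{r_i}.
$$
By translation invariance this function is pulled back from $\prod B_{r_i}$. So its twisted Euler characteristic is $\te(H^0(K_S),1)^{\ell-1}\prod\te(B_{r_i},J_{\alpha_i})$. Finally $\te(H^0(K_S),1)$ is $1$ if $p_g=0$ and $0$ otherwise. This gives \eqref{VWdef}.
\end{proof}

When there are no strictly semistables, \eqref{stable} holds by \cite[Theorem 1.5]{TT2}, and Proposition \ref{behrend} gives
\begin{equation}\label{st2}
\VW_\alpha=\te\big(\cN^\perp_\alpha,\nu_{\cN^\perp_\alpha}\big).
\end{equation}

\section{K3 and Enriques surfaces}\label{K3sec}

If $\kappa(S)=-\infty$ then $B_r=0$, so case (a) of Theorem \ref{main} is immediate from Theorem \ref{diff}. The next cases need one observation.

\begin{lem}\label{disc}
If $\Sigma_b$ is disconnected then $J_\alpha(b)=0$.
\end{lem}

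\begin{proof}
Write $\Sigma_b=\Sigma'\sqcup\Sigma''$. Let $1_{\Sigma'}$ be the Hall algebra element of semistable sheaves with reduced Hilbert polynomial $p_\alpha$ supported set-theoretically on $\Sigma'$, including zero, and similarly for $\Sigma''$ and $\Sigma_b$. Then $1_{\Sigma_b}=1_{\Sigma'}*1_{\Sigma''}=1_{\Sigma''}*1_{\Sigma'}$. So $\log1_{\Sigma_b}=\log1_{\Sigma'}+\log1_{\Sigma''}$, and neither term involves a sheaf whose support is all of $\Sigma_b$.
\end{proof}

On a K3 surface $X=S\times\C$, and $\Sigma_b$ is disconnected for every nonzero $b\in B_r$. This proves case (d).

\begin{proof}[Proof of Theorem \ref{enr}]
Trivialise $K_S^2$. Every $b\in B_r$ has the form $\eta^a\prod(\eta^2-c_i)$ with $c_i\in\C^*$. By Lemma \ref{disc}, $\sv_\alpha$ is supported on the origin and, if $r$ is even, on the polynomials $b=(\eta^2-c)^{r/2}$. These form one orbit with stabiliser $\mu_2$. So $\VW_\alpha-\vw_\alpha$ is zero for odd $r$ and is $-\frac12\sv_\alpha(b)$ for even $r$.

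The \'etale cover $S'\times\C\to X$ identifies the formal neighbourhood of $S'\times\{\sqrt c\}$ with that of $\Sigma_b$. It therefore identifies the semistable sheaves supported on them, together with their extensions and Behrend functions. As $p_g(S')=1$, this gives $\sv_\alpha(b)=-\sum_{\rho_*\beta=\alpha}\vw_\beta(S')$. Now apply case (d).
\end{proof}

For example, if $\alpha$ is the charge of $\cO_S\oplus K_S$ then only $\cO_{S'}$ contributes, and $\VW_\alpha-\vw_\alpha=\frac12$.

Next take $r=2$, $L=K_S$ and $c_2=2$. On a very general Enriques surface the difference is $\frac12e(\Hilb^2S')=162$. If $S$ contains a smooth rational curve, with preimage $R\sqcup R'$, then the line bundles $\cO_{S'}(\pm(R-R'))$ also contribute and the difference is larger. So $\vw_\alpha$ is not deformation invariant on Enriques surfaces.

\section{Irregular surfaces}\label{irrsec}

Cases (b) and (c) of Theorem \ref{main} follow from Theorem \ref{diff} and the next result.

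\begin{thm}\label{vanish}
Suppose that $\chi(\cO_S)=0$, or that $S$ is elliptic over a curve of genus $\ge2$. Then $\sv_\alpha(b)=0$ for all $\alpha$ and all nonzero $b\in B_r$.
\end{thm}

Throughout this section $q>0$. We fix $\alpha$ and $b$, and let $\Sigma$ be the reduced spectral surface. We want to act by line bundles on $\Sigma_b$. They do not act on Joyce-Song pairs, so we first change the framing.

\subsection{Framing at a point}
For a semistable sheaf $\cE$, let $\Sing\cE\subset S$ be the finite set of points at which the pushdown of some Jordan-H\"older factor is not locally free. Fix $x\in S$ and an integer $z\ge1$. The condition $x\notin\Sing\cE$ is open, and on such sheaves the functor
$$
\Phi(\cE)=(\pi_*\cE|_x)^{\oplus z}
$$
is exact. Let $Y$ be the moduli space of pairs $(\cE,s)$, where $\cE$ is semistable with the same Chern classes as $\alpha$, $x\notin\Sing\cE$, and $s\in\Phi(\cE)$ lies in no proper subobject. We do not fix the trace or determinant.

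These pairs have no automorphisms, so $Y$ is an algebraic space. It is smooth over $\fM$, with $\nu_Y=(-1)^{zr}\nu_\fM$. It is also separated. Indeed, given a generic isomorphism between two families over a discrete valuation ring, rescale it so that it extends and is nonzero on the special fibre. There its kernel is a proper subobject, so it cannot kill $s$. Hence the original map extends, and it is an isomorphism because it respects $s$.

Call $Z\subset Y$ a \emph{stratum} if, for some finite set $\Xi\subset S$, it is the reduced locus where $\det\pi_*\cE\cong L$, $h(\cE)=b$ and $\Xi\subset\Sing\cE$.

\begin{lem}\label{frame}
If $e(Z,\nu_Y)=0$ for all $x$, $z$ and all strata $Z$, then $\sv_\alpha(b)=0$.
\end{lem}

\begin{proof}
Let $\mathcal I$ be the set of isomorphism classes of semistable sheaves of charge $\alpha$ over $b$. We use Euler characteristics of constructible functions on $\mathcal I$, and the naive pushforward, as in \cite{Jo}.

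Let $\Phi$ be any exact linear functor from subquotients of $\cE\in\mathcal I$ to vector spaces, with $\dim\Phi=z\cdot\rk$ for some $z\in\Q$. Let $\bigoplus V_i\otimes\cE_i$ be the maximal polystable quotient of $\cE$, where the $\cE_i$ are distinct and stable of rank $r_i$, and $v_i=\dim V_i$. An element of $\Phi(\cE)$ lies in no proper subobject if and only if its image in each $V_i\otimes\Phi(\cE_i)$ has rank $v_i$. The connected group $\Aut\cE$ acts freely on such elements. Using virtual Poincar\'e polynomials $[\ \cdot\ ]$, the quotient has Euler characteristic
$$
w_z(\cE)=c(\cE)\prod_i\binom{zr_i}{v_i},
$$
where $c(\cE)$ is the Euler characteristic specialisation of $\prod[GL_{v_i}]/[\Aut\cE]$. This is finite, because $\Aut\cE$ has rank at most $\sum v_i$.

Thus $w_z(\cE)$ is a polynomial in $z$ of degree $\le r$ which does not otherwise depend on $\Phi$. By Lagrange interpolation $Q(z)=e(\mathcal I,w_z\,\nu_\fM)$ is also a polynomial.

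Choose points $x_1,\dots,x_N$ such that no $\Sing\cE$ contains them all. Partition $\mathcal I$ by the first $j$ with $x_j\notin\Sing\cE$. For a positive integer $z$, this writes $(-1)^{zr}Q(z)$ as a sum of terms $e(Z,\nu_Y)$. Hence $Q\equiv0$. Taking $\Phi(\cE)=H^0(\cE(n))$ now gives $(h_*\nu_{\cP_\alpha^\perp})(b)=\pm Q(p_\alpha(n))=0$, and we conclude by Proposition \ref{localJS}.
\end{proof}

Take an analytic neighbourhood of $\Sigma$ in $X$ which deformation retracts to $\Sigma$. Remove a closed subset of the fibre $\pi^{-1}(x)$ to get a neighbourhood $U$ which meets this fibre in a union of discs $\Delta$. Covering spaces and flat line bundles on $\Sigma$ extend to $U$. Let $Y_U\subset Y$ be the analytic open set of pairs supported in $U$. It contains every stratum.

Let $M$ be a flat line bundle coming from $H^1(\Sigma,\Z)\otimes\C^*$, trivialised over $\Delta$. Tensoring by $M$ preserves the Hilbert polynomials of all subsheaves, as well as $h$ and $\Sing$. So it defines an automorphism of $Y_U$. This preserves $\nu_Y$, which depends only on the analytic space \cite[Section 4.1]{JS}. If $h(\cE)=b$ then
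$$
\det\pi_*(\cE\otimes M)\cong\det\pi_*\cE\otimes\Nm M,
$$
where $\Nm$ is the norm of $\Sigma_b\to S$. This is because a function on $\Sigma_b$ acts on $\pi_*\cE$ with determinant equal to its norm.

\subsection{Prym varieties}
Let $\widetilde\Sigma_i$ be resolutions of the irreducible components of $\Sigma$.

\begin{prop}\label{prym}
If the map $H^1(\Sigma,\Q)\to\bigoplus_iH^1(\widetilde\Sigma_i,\Q)$ has rank greater than $b_1(S)$, then $\sv_\alpha(b)=0$.
\end{prop}

\begin{proof}
The norm is a homomorphism from the compact torus $H^1(\Sigma,\R)/H^1(\Sigma,\Z)$ to $\Pic^0(S)$. Its kernel has codimension at most $b_1(S)$, so it contains a circle with nontrivial image in some $\Pic^0(\widetilde\Sigma_i)$. For every large prime $\ell$, this circle contains an element $M$ of order $\ell$ whose pullback to $\widetilde\Sigma_i$ also has order $\ell$. Trivialising the corresponding $\mu_\ell$-torsor over $\Delta$, we get an action of $\Z/\ell$ on each stratum $Z$ which preserves $\nu_Y$.

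The pullback of $\cE$ to $\widetilde\Sigma_i$ has some rank $k$ with $1\le k\le r$. If $\cE\otimes M\cong\cE$, taking determinants shows that $M^k$ is trivial on $\widetilde\Sigma_i$. So the action is free for $\ell>r$. Thus $e(Z,\nu_Y)$ is divisible by all large primes, and Lemma \ref{frame} applies.
\end{proof}

Suppose now that $S\to C$ is an elliptic fibration over a curve of genus $g$. Let $\Sigma\to\Gamma\to C$ be the Stein factorisation, and let $\widetilde\Gamma_i$ be the components of the normalisation of $\Gamma$. On a general fibre $F$ the bundle $K_S$ is trivial, so $b$ has constant coefficients there. Hence $\Sigma=S\times_C\Gamma$ over a dense open subset of $C$. In particular the $\widetilde\Sigma_i$ are elliptic surfaces over the $\widetilde\Gamma_i$, birational to the base changes of $S$.

\begin{cor}\label{genus}
If $\sum_ig(\widetilde\Gamma_i)>g$ then $\sv_\alpha(b)=0$.
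\end{cor}

\begin{proof}
The map $H^1(\Gamma,\Q)\to\bigoplus H^1(\widetilde\Gamma_i,\Q)$ is onto. So the image in Proposition \ref{prym} contains both $\bigoplus H^1(\widetilde\Gamma_i,\Q)$ and $H^1(S,\Q)$. A class in their intersection vanishes on $F$, so it comes from $H^1(C,\Q)$. The rank is therefore at least $b_1(S)+2\sum g(\widetilde\Gamma_i)-2g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}, apart from one case]
As $b\ne0$ we have $\kappa(S)\ge0$. Also $\Sigma\to S$ has degree $\ge2$, for otherwise $b=(\eta-\theta)^r$ and $b_1=0$ forces $\theta=0$.

If $S$ is elliptic over a curve of genus $g\ge2$, then $\Gamma\to C$ has degree $\ge2$. So Corollary \ref{genus} applies by the Riemann-Hurwitz formula.

Suppose $S$ is birational to an abelian surface, with $2$-form $\theta$. Then $b=\prod(\eta-c_i\theta)$, so $\Sigma$ consists of at least two copies of $S$ glued along the exceptional locus. That locus has $H^1=0$. By Mayer-Vietoris the map in Proposition \ref{prym} is onto, and the proposition applies.

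Any other surface with $\chi(\cO_S)=0$ and $\kappa(S)\ge0$ is elliptic, and we may assume $g\le1$. For an elliptic surface, $\chi(\cO)=0$ means that all local monodromies are trivial. This is preserved by base change, so $\chi(\cO_{\widetilde\Sigma_i})=0$. By the canonical bundle formula $p_g(\widetilde\Sigma_i)=0$ if $\widetilde\Gamma_i$ is rational, and $p_g(\widetilde\Sigma_i)\le1$ if $\widetilde\Gamma_i$ has genus $1$. On the other hand $\eta$ defines a holomorphic $2$-form on each $\widetilde\Sigma_i$, and one of these is nonzero. So some $\widetilde\Gamma_i$ is not rational.

Corollary \ref{genus} now applies unless $g=1$ and the normalisation $\widetilde\Gamma$ is a connected \'etale cover of $C$, of degree $m\ge2$. We treat this case next.
\end{proof}

\subsection{The remaining case}
Here $S'=S\times_C\widetilde\Gamma$ is a Galois \'etale cover of $S$, and it is the normalisation of $\Sigma$. The form $\lambda=\eta|_{S'}$ spans $H^0(K_{S'})$. The Galois group acts on $\lambda$ by a character, which is faithful because $S'\to\Sigma$ is birational. So the group is cyclic, with generator $\gamma$ say. It follows that $p_g(S)=0$, $q(S)=1$ and $q(S')=2$. Hence the identity component $\Pi$ of the kernel of $\Nm\colon\Pic^0(S')\to\Pic^0(S)$ is an elliptic curve.

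The line bundles in $\Pi$ need not descend to $\Sigma$. We will make them act on the fixed locus of an auxiliary torus.

The map $S'\to\Sigma$ identifies $y$ with its translates $\gamma^jy$ precisely when $\lambda(y)=0$. The zeros of $\lambda$ lie in finitely many fibres over $\widetilde\Gamma$, and $\gamma$ acts freely on $\widetilde\Gamma$. So the zero set is $\bigsqcup_{j=0}^{m-1}\gamma^jD_0$ for some closed set $D_0$. Define
$$
\Sigma_\infty=(S'\times\Z)\big/\big\{(y,i)\sim(\gamma^jy,i+j)\ :\ y\in D_0,\ 0\le j<m\big\}.
$$
This is a $\Z$-cover of $\Sigma$. It is trivial over the normalisation, so it is an algebraic \'etale cover. The formula $(y,i)\mapsto\gamma^{-i}y$ lifts $\Sigma_\infty\to S$ to $S'$. Extending over $U$, we get a $\Z$-cover and a map over $S$,
$$
\rho\colon U_\infty\to U,\qquad\tau\colon U_\infty\to S'.
$$

Fix a lift $\widetilde\Delta\subset U_\infty$ of $\Delta$. The characters $u\in G:=\C^*$ of $\Z$ give flat line bundles $M_u$ on $U$, trivialised over $\Delta$. So $G$ acts holomorphically on $Y_U$. On $\Sigma_b$ the $M_u$ form an algebraic family, whose norms are trivial since $\Pic^0(S)$ contains no rational curve. Hence $G$ acts algebraically on each stratum $Z$, and
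\begin{equation}\label{Gloc}
e(Z,\nu_Y)=e(Z^G,\nu_Y).
\end{equation}

For algebraic actions the next formula is due to Li and Qin \cite{LQ}. Our action is only defined on an analytic open set, so we give a proof.

\begin{lem}\label{LQ}
For $y\in Y_U^G$ we have $\nu_Y(y)=(-1)^{d(y)}\nu_{Y_U^G}(y)$, where $d(y)$ is the dimension of the moving part of $T_yY$. The parity of $d(y)$ is locally constant on $Y_U^G$.
\end{lem}

\begin{proof}
Let $y=(\cE,s)$. Embed the germ $(Y,y)$ in $V=T_yY$, equivariantly for $S^1\subset G$, with ideal $I\subset\fm^2\subset\cO_{V,0}$. The obstruction to extending the universal sheaf, followed by Serre duality, gives a map
$$
o\colon(I/\fm I)^*\longrightarrow\Ext^2(\cE,\cE)\cong\Ext^1(\cE,\cE)^*\longrightarrow V^*.
$$
Obstruction classes and the Serre pairing can be computed on $U$, and they are compatible with tensoring by line bundles. So $o$ is equivariant.

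The derived enhancement of $\fM$ is $(-1)$-shifted symplectic, with $2$-form the Serre pairing \cite{BD}. By the Darboux theorem \cite[Theorem 1.1]{BBBJ}, a minimal smooth atlas at $\cE$ is the critical locus of a function, compatibly with this pairing. The germ $(Y,y)$ is the product of that atlas and a smooth germ. So there is $W\in\cO_{V,0}$ whose partial derivatives generate $I$, such that the map $V\to I/\fm I$, $v\mapsto\partial_vW$, is dual to $o$.

Since $o$ is equivariant, all $S^1$-translates of $W$ induce this same surjection. So does their average $\overline W$, because ideals of $\cO_{V,0}$ are closed under uniform limits. By Nakayama's lemma, $Y$ is locally the critical locus of the invariant function $\overline W$. Then $Y_U^G$ is locally the critical locus of $\overline W|_{V^G}$. The Milnor fibre of $\overline W|_{V^G}$ is the $S^1$-fixed locus in that of $\overline W$, so they have the same Euler characteristic. The first claim follows from the formula $\nu=(-1)^{\dim V}(1-e(\text{Milnor fibre}))$ of \cite[Theorem 4.7]{JS}.

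For the second claim we use the equivariant exact sequence
$$
0\to\Hom(\cE,\cE)\to\Phi(\cE)\to T_yY\to\Ext^1(\cE,\cE)\to0.
$$
Serre duality pairs the weight $-j$ part of $\Ext^i$ with the weight $j$ part of $\Ext^{3-i}$. So modulo $2$, $d(y)$ is the rank of the moving part of $\Phi(\cE)$ plus the rank of the positive weight part of the perfect complex $R\Hom(\cE,\cE)$. Both ranks are locally constant.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{vanish}]
Our pairs have no automorphisms. So a $G$-fixed pair, or family of pairs, carries unique isomorphisms $\cE\otimes M_u\cong\cE$ preserving $s$, and these respect the group law. Locally on $U$ they amount to a $\Z$-grading of $\cE$, which is shifted by the transition functions of $\rho$. Thus $Y_U^G$ is the moduli space of pairs $(\cF,s)$ with $(\rho_*\cF,s)\in Y$, where $\cF$ is a compactly supported sheaf on $U_\infty$ and $s\in H^0(\cF|_{\widetilde\Delta})^{\oplus z}$.

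Given $N\in\Pi$ and a trivialisation of $\tau^*N$ over $\widetilde\Delta$, consider
\begin{equation}\label{act}
(\cF,s)\longmapsto(\cF\otimes\tau^*N,s).
\end{equation}
We claim that this preserves $Z^G$. The maximal destabilising subsheaf of $\rho_*\cF$ is unique, so it is $G$-invariant and comes from a subsheaf of $\cF$. When $\rho_*\cF$ is semistable, the same is true of the smallest subobject containing $s$. By the Borel fixed point theorem on Quot schemes, it is also true of some Jordan-H\"older filtration. So semistability, the condition on $s$ and the set $\Sing$ can all be read off from the subsheaves of $\cF$. Tensoring by $\tau^*N$ changes neither the Hilbert polynomials of these subsheaves nor the local structure of subquotients. Finally $\tau_*\cF$ has rank $r/m$ on $S'$, so $\det\pi_*\rho_*\cF$ changes by $(\Nm N)^{r/m}\cong\cO_S$. This proves the claim.

The map \eqref{act} identifies the germs of $Y_U^G$ at a point of $Z^G$ and at its image. Deforming $N$ and its trivialisation to the trivial ones joins these two points by a path in $Y_U^G$. So by Lemma \ref{LQ}, \eqref{act} preserves $\nu_Y$.

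Now take $N$ of prime order $\ell>r$, and trivialise its $\mu_\ell$-torsor over $\widetilde\Delta$. This gives an action of $\Z/\ell$ on $Z^G$. It is free, since $\tau_*\cF\otimes N\cong\tau_*\cF$ would force $N^{r/m}\cong\cO_{S'}$. Hence \eqref{Gloc} is divisible by all large primes, and Lemma \ref{frame} gives $\sv_\alpha(b)=0$.
\end{proof}

\section{Surfaces with $\VW\ne\vw$}\label{negsec}

By the Enriques-Kodaira classification, a surface not listed in Theorem \ref{main} is one of the following:
\begin{itemize}
\item a surface of general type;
\item a surface with $\kappa=1$ and $\chi(\cO_S)>0$, elliptic over a curve of genus $\le1$;
\item a surface birational to an Enriques surface;
\item a nonminimal surface birational to a K3 surface.
\end{itemize}
For each of these and each polarisation $H=c_1(\cO_S(1))$ we find a charge with $\VW_\alpha\ne\vw_\alpha$. This completes the proof of Theorem \ref{main}.

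Let $\sigma\colon S\to S_0$ be the minimal model and put $K_0=\sigma^*K_{S_0}$, so that $K_S=K_0+R$ with $R$ effective and exceptional. Recall that $R\sigma_*\cO_S=\cO_{S_0}$ and $R\sigma_*K_S=K_{S_0}$.

A saturated rank $1$ subsheaf of a rank $2$ torsion-free sheaf $E$ gives a sequence
\begin{equation}\label{ext}
0\to A_1\otimes I_{Z_1}\to E\to A_2\otimes I_{Z_2}\to0,
\end{equation}
with $A_i$ line bundles and $Z_i$ finite. Writing $\xi=A_1-A_2$, we have
\begin{equation}\label{xi}
\xi^2=c_1(E)^2-4c_2(E)+4\big(|Z_1|+|Z_2|\big).
\end{equation}
At a stable pair with $E$ locally free, the tangent space of $\cN^\perp_\alpha$ is the first hypercohomology of $[\,\cdot\,,\phi]\colon\End_0E\to\End_0E\otimes K_S$ \cite{TT1}.

\subsection{$\kappa(S)=2$}
\begin{prop}
Let $\alpha$ be the charge of $\cO_S\oplus K_0^{-1}$. Put $d=|\Pic(S)[2]|$ and $P_2=h^0(K_S^2)\ge2$. Then
$$
\vw_\alpha=(-1)^{P_2}d\qquad\text{and}\qquad\VW_\alpha=(-1/2)^{P_2}d.
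$$
\end{prop}

\begin{proof}
Let $(E,\phi)$ be semistable of charge $\alpha$. Since $c_1^2-4c_2=K_0^2>0$, Bogomolov's theorem gives a sequence \eqref{ext} with $\xi$ in the positive cone. The subsheaf cannot be $\phi$-invariant, so $K_S-\xi$ is linearly equivalent to an effective divisor $D$. Thus $0<\xi\cdot K_0\le K_0^2$. By \eqref{xi} and the Hodge index theorem,
$$
(K_0^2)^2\le\xi^2K_0^2\le(\xi\cdot K_0)^2\le(K_0^2)^2.
$$
So the $Z_i$ are empty, $\xi\equiv K_0$ and $D\equiv R$. The curves orthogonal to $K_0$ have negative definite intersection matrix, so $D=R$. Hence $\xi=K_0$ in $\Pic(S)$, and $A_1^2\cong\cO_S$.

Now $E\otimes A_1^{-1}$ is an extension of $K_0^{-1}$ by $\cO_S$. So it is pulled back from $S_0$, and so is $\phi$. On $S_0$ the component $\cO\to K_{S_0}^{-1}\otimes K_{S_0}$ of $\phi$ is a nonzero constant. This splits the extension, and
$$
E\cong A_1\otimes(\cO_S\oplus K_0^{-1}),\qquad\phi=\begin{pmatrix}0&-b_2\\1&0\end{pmatrix},\qquad b_2\in H^0(K_S^2).
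$$
Conversely these pairs are stable, as an invariant rank $1$ subsheaf injects into $A_1\otimes K_0^{-1}$.

So $\cN^\perp_\alpha$ is covered by $d$ disjoint sections of the Hitchin map. On $S_0$ the map $[\,\cdot\,,\phi]$ has kernel $K_{S_0}^{-1}$ and cokernel $K_{S_0}^2$. Since $H^1(K_{S_0}^{-1})=0$, every tangent space has dimension at most $P_2$. Thus $\cN^\perp_\alpha$ consists of $d$ copies of $\C^{P_2}$ with weight $2$. Now use \eqref{stable} and \eqref{st2}.
\end{proof}

\subsection{$\kappa(S)=1$}
We begin with any elliptic surface with $\kappa(S)\ge0$ and $\chi:=\chi(\cO_S)>0$, over a curve $C$ of genus $g$. Let $F$ be a general fibre and let $m_i$ be the multiplicities of the multiple fibres. The fibration lifts to $f\colon S\to\cC$, where $\cC$ is the orbifold curve with a point $P_i$ of order $m_i$ under each multiple fibre.

The canonical bundle formula reads $K_0=f^*\cK$ with $\cK=K_\cC\otimes\Lambda$, where $\Lambda$ is a line bundle of degree $\chi$ on $C$. By relative duality,
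\begin{equation}\label{direct}
f_*\cO_S=\cO_\cC,\qquad R^1f_*\cO_S=\Lambda^{-1},\qquad Rf_*K_S=\cK\otimes Rf_*\cO_S.
\end{equation}
The degrees of line bundles on $\cC$ form the group $\frac1m\Z$, where $m=\operatorname{lcm}(m_i)$. Call $\cL\in\Pic(\cC)$ \emph{odd} if $m\deg\cL$ is odd.

\begin{lem}\label{pull}
Let $\alpha(\cL)$ be the charge with $r=2$, $L=f^*\cL$ and $c_2=0$.
\begin{enumerate}
\item Every semistable pair of this charge is the pullback of a semistable Higgs bundle $(W,\phi\colon W\to W\otimes\cK)$ on $\cC$ with $\det W=\cL$. The pullback of a stable $(W,\phi)$ is stable. In particular there are no strictly semistables if $\cL$ is odd.
\item At a stable point, $\cN^\perp_{\alpha(\cL)}$ is smooth of dimension congruent to $\chi$ modulo $2$. Its tangent space is $\mathbb H^1(\GG)$, where $\GG=\{\End_0W\to\End_0W\otimes\cK\}$, and $\mathbb H^0(\GG)=\mathbb H^2(\GG)=0$.
\end{enumerate}
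\end{lem}

\begin{proof}
By \eqref{xi}, every sequence \eqref{ext} has $\xi^2\ge0$. So if $\xi\cdot F\ne0$, then $\xi\cdot H$ has the same sign as $\xi\cdot F$, by the Hodge index theorem.

Let $(E,\phi)$ be semistable. If $E$ were unstable on the generic fibre, its destabilising line would be $\phi$-invariant, as $K_S$ is trivial there. It would then destabilise $(E,\phi)$. So $E$ is semistable on the generic fibre, with trivial determinant. Since $\chi(E)=2\chi>0$, either $H^0(E)$ or $\Hom(E,K_S)$ is nonzero. Hence on the generic fibre $E$ is an extension of $\cO$ by $\cO$.

This gives a sequence \eqref{ext} with the $A_i$ defined by vertical divisors. Zariski's lemma gives $\xi^2\le0$, so $\xi^2=0$ and the $Z_i$ are empty. Then $A_i^2=0$, so by Zariski's lemma again $A_i=f^*\cA_i$ for line bundles $\cA_i$ on $\cC$.

Suppose the extension class has nonzero image in $H^0(\cA_1\cA_2^{-1}\Lambda^{-1})$. Then $\deg\cA_1>\deg\cA_2$. Also the extension is nonsplit on the generic fibre, so $A_1$ is $\phi$-invariant. This contradicts semistability. By the Leray sequence the class therefore comes from $H^1(\cC,\cA_1\cA_2^{-1})$. So $E=f^*W$, and $\phi$ descends by \eqref{direct}.

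Conversely, a saturated rank $1$ subsheaf of $f^*W$ either has $\xi\cdot F<0$, and does not destabilise, or is the pullback of a subbundle of $W$. This proves (1).

For (2), \eqref{direct} shows that the tangent space $V$ fits into an exact sequence
$$
0\to\mathbb H^1(\GG)\to V\to\mathbb H^0(\GG\otimes\Lambda^{-1}).
$$
The last group vanishes because $(W,\phi)$ is semistable and $\deg\Lambda>0$. It is Serre dual to $\mathbb H^2(\GG)$. So the deformations of $(W,\phi)$ are unobstructed and account for all of $V$. By stability $\mathbb H^0(\GG)=0$, so $\dim V=3\chi-2\chi(\End_0W)$.
\end{proof}

Now suppose $\kappa(S)=1$, so that $\deg\cK>0$.

\begin{prop}
If $g\le1$ then $\VW_{\alpha(\cL)}\ne\vw_{\alpha(\cL)}$ for some odd $\cL$.
\end{prop}

\begin{proof}
Let $\cL$ be odd and $\cN=\cN^\perp_{\alpha(\cL)}$. By Lemma \ref{pull} and \eqref{st2},
$$
(-1)^\chi\big(\vw_{\alpha(\cL)}-\VW_{\alpha(\cL)}\big)=e(\cN)-\te(\cN,1).
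$$
We compute both terms on the fixed locus, using \eqref{smooth} for the second. Write $T_j$ for the weight $j$ part of the tangent bundle. The integrand in \eqref{smooth} contains the nonequivariant Euler class of $T_1$ as a factor.

\smallskip\noindent\emph{The locus $\phi=0$.}
This is the moduli space $M_\cL$ of stable bundles on $\cC$ with determinant $\cL$. Here $T_1=H^0(\End_0W\otimes\cK)$ has rank $\dim M_\cL+3\chi$, so the contribution to $\te$ is zero.

The space $M_\cL$ is a disjoint union of smooth projective moduli spaces of rank $2$ stable parabolic bundles on $C$ with fixed determinant. By \cite{FS} and \cite[Section 6]{Ho}, such a space with $k$ nontrivial flags has Poincar\'e polynomial
$$
\frac{(1+u^3)^{2g}(1+u^2)^k-(1+u)^{2g}\sum_{j=1}^{2^k}u^{2d_j}}{(1-u^2)(1-u^4)}
$$
for certain integers $d_j$. For $g=0$ this is even in $u$. For $g=1$ its value at $u=-1$ is $2^k$. In both cases $e(M_\cL)\ge0$.

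\smallskip\noindent\emph{The locus $\phi\ne0$.}
Here $W=\cA_1\oplus\cA_2\ft^{-1}$ and $\phi\colon\cA_1\to\cA_2\otimes\cK$ vanishes on a divisor
$$
D=D_C+\sum a_iP_i,\qquad D_C\in\Sym^aC,\quad0\le a_i<m_i.
$$
Call $(a,a_i)$ the \emph{type} of $D$. Stability means $\deg D<\deg\cK$, and the determinant condition is $\cA_1^2\cong\cL\otimes\cK(-D)$. If $\cL\otimes\cK(-D)$ is a square, the fixed points of this type form an \'etale cover of $\Sym^aC$ of degree $d=|\Pic(\cC)[2]|$. Otherwise there are none. The cover has Euler characteristic $d\,(-1)^a\binom{2g-2}a$.

The weight spaces of $\mathbb H^1(\GG)$ are
\begin{gather*}
T_{-1}=H^1(\cK^{-1}(D)),\qquad T_0=H^0(\cO_D(D)),\\
T_1=H^0(\cK|_D),\qquad T_2=H^0(\cK^2(-D)).
\end{gather*}
Both $T_0$ and $T_1$ have rank $a$. By Serre duality and Riemann-Roch, $\rk T_2=\rk T_{-1}+\chi$. Pushing down to $C$ identifies $T_1$ with the tautological bundle $(K_C\otimes\Lambda)^{[a]}$, whose top Chern class on $\Sym^aC$ has degree $\binom{2g-2+\chi}a$. The other factors of the integrand contribute only their weights. So the contribution to $\te$ is $d\,(-1)^a2^{-\chi}\binom{2g-2+\chi}a$.

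\smallskip\noindent\emph{Summing over $\cL$.}
Let $\cL$ run through representatives of the odd classes in the finite group $\Pic(\cC)/2$. Each type for which $\cK(-D)$ is odd of positive degree then occurs exactly once. So it is enough to show that the sum of
$$
\delta_a=(-1)^a\left[\binom{2g-2}a-2^{-\chi}\binom{2g-2+\chi}a\right]
$$
over these types is positive.

If $g=0$ then $\delta_a\ge a+\frac12$, so we only need one type to exist. If $\cK$ is odd, take $D=0$. Otherwise $\deg\cK\ge2/m$, and we pick $\cA$ of degree $1/m$. Since $\chi(f^*\cA)=\chi>0$, one of $\cA$ and $\cK\otimes\cA^{-1}$ has a nonzero section. Its divisor is a suitable $D$.

If $g=1$, then summing over \emph{all} types gives the polynomial
$$
\Psi(u)=\sum\delta_a\,u^{m\deg D}=\big(1-2^{-\chi}(1-u^m)^\chi\big)\prod_i\sum_{j=0}^{m_i-1}u^{jm/m_i},
$$
of degree $m\deg\cK$. So the sum we want is $\frac12\big(\Psi(1)-(-1)^{m\deg\cK}\Psi(-1)\big)$. If $m$ is odd, the first factor vanishes at $u=-1$. If $m$ is even, some $m_i$ is even with $m/m_i$ odd, and the corresponding factor vanishes there. The sum is therefore $\frac12\prod m_i>0$.
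\end{proof}

\subsection{$\kappa(S)=0$}
\begin{prop}
If $S_0$ is an Enriques surface and $\alpha$ is the charge of $\cO_S\oplus K_0$, then $\VW_\alpha>\vw_\alpha$.
\end{prop}

\begin{proof}
Here $B_2=\C$ has weight $2$, so $\VW_\alpha-\vw_\alpha=-\frac12\sv_\alpha(b)$ for any $b\ne0$. The surface $\Sigma_b$ is integral since $p_g=0$, so all pairs over $b$ are stable.

Every Enriques surface is elliptic, so Lemma \ref{pull} applies with $\chi=1$ and $\cL=\cK$. It shows that $\nu_{\cN^\perp_\alpha}=-1$ on $h^{-1}(b)$. It also shows that each point of $h^{-1}(b)$ comes from a Higgs bundle on $S_0$, and hence from a line bundle on the K3 cover. So $h^{-1}(b)$ is countable, and therefore finite. It contains the point given by the trivial line bundle. Thus $\sv_\alpha(b)<0$.
\end{proof}

Finally let $S_0$ be a K3 surface and $S\ne S_0$. Then $K_S=\sum e_j$, where the $e_j$ are the total transforms of the exceptional curves and $e_i\cdot e_j=-\delta_{ij}$.

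\begin{prop}
Let $r$ be a prime not dividing $H\cdot e_1$, and let $\alpha$ be the charge of $\cO_S(e_1)\oplus\cO_S^{\oplus(r-1)}$. Then $\vw_\alpha\in\Z$ but $\VW_\alpha\notin\Z$.
\end{prop}

\begin{proof}
There are no strictly semistables, so \eqref{stable} holds and $\vw_\alpha\in\Z$. A stable fixed point has a decomposition $E=\bigoplus_{i=0}^{k-1}E_i\ft^{-i}$ with all $E_i\ne0$. The weights of $N^{\vir}$ then lie between $1-k$ and $k$. So the components with $k<r$ contribute rational numbers with denominators prime to $r$.

If $k=r$ then $E_i=L_i\otimes I_{Z_i}$. Put $\beta_i=K_S+L_i-L_{i-1}$ and $n_i=|Z_i|$. We use the following result of Gholampour and Thomas \cite{GT}, in the form given in \cite[Section 2]{GKL}. The fixed component embeds in $\prod\Hilb^{n_i}S\times\prod|\beta_i|$, and the class of $N^{\vir}$ extends to this space. The pushforward of the virtual cycle is the product of the Seiberg-Witten invariants $\mathrm{SW}(\beta_i)$ with a class which, when all $n_i=0$, is that of a point.

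By the blow-up formula, $\mathrm{SW}(\beta)=\pm1$ if $\beta$ is a sum of distinct $e_j$, and $\mathrm{SW}(\beta)=0$ otherwise. Since $\sum L_i=e_1$, a component can only contribute if $L_i=\sum_jx_{ij}e_j$, with integers $x_{ij}$ which are nonincreasing in $i$ and satisfy $\sum_ix_{i1}=1$. The condition $\ch_2=-\frac12$ reads $\sum x_{ij}^2+2\sum n_i=1$. So $L_0=\cO_S(e_1)$, the other $L_i$ are trivial, and all $n_i=0$.

There is exactly one such pair. It is stable, as its proper invariant subsheaves lie in $\bigoplus_{i>0}L_i$. Using $\chi(\cO_S)=\chi(\cO_S(e_1))=2$, $\chi(\cO_S(-e_1))=1$ and Serre duality, its virtual tangent space is
$$
R\Hom(E,E\otimes K_S)_0\,\ft-R\Hom(E,E)_0=\sum_{j=2}^r\ft^j-\sum_{j=1}^{r-1}\ft^{-j}.
$$
It therefore contributes $\pm1/r$. So $r$ divides the denominator of $\VW_\alpha$.
\end{proof}

\end{document}
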